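# Dirac boundary value problems with critical potentials, and the sharp growth of their constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jost, Sun and Zhu solved the chiral and MIT bag problems on a compact $m$-manifold for connection forms with $\Gamma\in L^q$ and $d\Gamma\in L^{q/2}$, where $q\ge(3m-2)/2$ and $q>2$. We prove that $\Gamma\in L^m$ suffices, which is optimal, and obtain the full range of $W^{1,p}$ estimates. For $q\ge m+2$ we bound the solution operator by $\exp\big(C(1+\|\Gamma\|_q)^{2q/(q-m+2)}\big)$, and we construct smooth connections showing that this exponent is optimal. The proof also improves the known exponent in quantitative unique continuation for equations with an $L^q$ drift.

## 1. Introduction

### 1.1 Setting

Let $M$ be a smooth compact connected Riemannian manifold of dimension $m\ge2$, with nonempty boundary and outer normal $\mathbf n$. Let $E$ be a Dirac bundle with a smooth connection $\nabla$, and let $D=\sum e_i\cdot\nabla_{e_i}$.

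Let $G$ be a parallel unitary endomorphism of $E$. We assume that either $G^2=1$ and $G$ anticommutes with Clifford multiplication by vectors, or $G^2=-1$ and $G$ commutes with it. The orthogonal projections
$$\mathcal B=\tfrac12(1\pm\mathbf n\cdot G)$$
are the chiral, MIT bag and $J$-boundary operators of [CJSZ]. We study
$$(D+V)\psi=f\ \text{ in }M,\qquad \mathcal B\psi=g\ \text{ on }\partial M.\tag{1}$$

Call a potential $V$ *compatible* if $\operatorname{Re}\langle V\xi,G\xi\rangle=0$ for all $\xi\in E$. The main example comes from a Dirac connection $\nabla+\Gamma$. Here $\Gamma$ is a one-form whose values are skew-Hermitian and commute with Clifford multiplication and with $G$. Its Dirac operator is $D+V$ with $V=\sum e_i\cdot\Gamma(e_i)$. This $V$ is Hermitian and satisfies $G^*V=-VG$, so it is compatible.

### 1.2 Previous results

Theorem 1.1 of [CJSZ] gives unique solvability of (1) in $W^{1,p}$ when
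$$\Gamma\in L^q,\qquad d\Gamma\in L^{q/2},\qquad 1<p<q/2,$$
where $q>2$ if $m=2$, and $q\ge(3m-2)/2$ if $m\ge3$. The last restriction comes from Jerison's unique continuation theorem [J]. The constant in the estimate is not explicit. I know of no later improvement of this theorem.

More is known about interior unique continuation for second-order equations. Weak unique continuation with gradient terms in $L^m$ goes back to Wolff [W1]; see also Koch–Tataru [KT1]. Malinnikova and Vessella [MV] proved propagation of smallness without explicit dependence on the potentials.

The best explicit result I know is due to Caro, Ervedoza and Thabouti [CET]. For $\Delta u=W\cdot\nabla u$ in a Euclidean domain, with $q>m\ge3$, they prove propagation of smallness with constant
$$C\exp\big(C\|W\|_q^{2q/(q-m)}\big).\tag{2}$$
They state that the optimality of this exponent is open. For Dirac operators with bounded potentials, the exponent $2$ appears in the Landis-type results of Das, Fanelli and Roncal [DFR]. See [LT, MZ] for recent work on Schrödinger operators with singular potentials.

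### 1.3 New results

Let $m\le q\le\infty$. Call $p\in(1,\infty)$ *admissible* if $p<m$ when $q=m$, and $p\le q$ when $q>m$. These are exactly the $p$ for which every $V\in L^q$ maps $W^{1,p}$ into $L^p$. For $q>m$ put
$$\gamma_*=\frac{2q}{q-m+2},\qquad 
\gamma=\begin{cases}\gamma_*&\text{if } m=2\text{ or }q\ge m+2,\\[2pt] \dfrac q{q-m}&\text{otherwise,}\end{cases}$$
with $\gamma_*=2$ when $q=\infty$.

**Theorem A.** *Let $V\in L^q$ be compatible, $m\le q\le\infty$, and let $p$ be admissible. For all $f\in L^p(M)$ and $g\in\mathcal BW^{1-1/p,p}(\partial M)$, problem (1) has a unique solution $\psi\in W^{1,p}(M)$, and*
$$\|\psi\|_{W^{1,p}}\le N\big(\|f\|_p+\|g\|_{W^{1-1/p,p}}\big)\tag{3}$$
*with $N$ independent of $f$ and $g$. If $q>m$, one can take*
$$N\le\exp\big(C(1+\|V\|_q)^\gamma\big),\tag{4}$$
*with $C$ independent of $V$.*

We call a constant $N$ *controlled* if it is independent of the sections being estimated and, when $q>m$, satisfies (4). When $q=m$ it may depend on $V$. Products and fixed positive powers of controlled constants are controlled, and $N$ may change from line to line.

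Put $p_0=2$, except that $p_0=4/3$ if $m=q=2$. This exponent is always admissible.

**Theorem B.** *Let $X$ be a connected Riemannian $m$-manifold without boundary. Let $D=\sum e_i\cdot\nabla_{e_i}$ act on a Hermitian Clifford bundle over $X$ with a smooth metric connection. Let $V\in L^q(X)$ be any endomorphism field, $m\le q\le\infty$. Let $\omega\subset X$ be open and nonempty, and let $K\subset X$ be compact.*

*There are $\alpha\in(0,1]$ and a controlled $N$ such that, for $\psi\in W^{1,p_0}_{\rm loc}$ and $0<\varepsilon\le1$,*
$$\|\psi\|_{L^2(X)}\le1,\quad\|\psi\|_{L^2(\omega)}+\|(D+V)\psi\|_{L^2(X)}\le\varepsilon\quad\Longrightarrow\quad\|\psi\|_{L^2(K)}\le N\varepsilon^\alpha .$$
*If $q>m$, then $\alpha$ is independent of $V$.*

If $u\in H^2_{\rm loc}$ satisfies $|\Delta u|\le |W||\nabla u|$, then $\psi=u+du$ satisfies $|(d+d^*)\psi|\le(1+|W|)|\psi|$. Theorem B therefore replaces the exponent in (2) by $\gamma$, which is strictly smaller for every finite $q$. It also applies to systems and on manifolds.

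**Theorem C (sharpness).** *Let $M$ be the closed unit ball of $\mathbb R^m$. There is a trivial Dirac bundle over $M$ for which the following hold, for both the chiral and the MIT bag condition.*

*(a) Let $q>m$ and let $p$ be admissible. For every large $\kappa$ there is a smooth Dirac connection with $\|\Gamma\|_q\le\kappa$ for which the best constant in (3) is at least*
$$\exp\big(c\,\kappa^{\gamma_*}(\log\kappa)^{1-\gamma_*}\big).$$

*(b) For $1<p<m$, the constant in (3) cannot be bounded in terms of an upper bound for $\|\Gamma\|_m$.*

*(c) For every $1\le q<m$ there is a Dirac connection with $\Gamma\in L^q$ whose Dirac operator annihilates a nonzero smooth section supported in the interior of $M$.*

Thus the exponent in (4) is optimal for all $q\ge m+2$, and for all $q>2$ when $m=2$. The same examples show optimality in Theorem B. For $m\ge3$ and $m<q<m+2$, I only show that the optimal exponent lies between $\gamma_*$ and $q/(q-m)$.

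The next corollary improves Theorem 1.2 of [CJSZ]. On surfaces it covers every map of finite energy.

**Corollary D.** *Let $M$ be spin, with $G$ acting on $\Sigma M$. Let $\mathcal N$ be a compact Riemannian manifold and $\Phi\in W^{1,q}(M;\mathcal N)$, $q\ge m$. Then Theorem A holds for the Dirac operator along $\Phi$ on $\Sigma M\otimes\Phi^{-1}T\mathcal N$, with $\|d\Phi\|_q$ in place of $\|V\|_q$.*

**Sources of the ideas.** The reduction of uniqueness to unique continuation is from [CJSZ]. Choosing the Carleman weight according to the solution, and gaining on small sets, are Wolff's ideas [W1], used quantitatively in [CET]. The case $q=m$ of Theorem B is the Dirac analogue of Wolff's theorem. Part (c) converts an example of [KT2]. The main new ingredients are the criterion in Lemma 2.4 and the construction in Proposition 5.2. That construction draws on Meshkov's patching of approximate solutions [Me] and on Wolff's use of concentrated potentials [W2].

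Constants in $\lesssim$ and $\approx$ depend only on the fixed geometric data and exponents.

## 2. The local estimate

We work in the setting of Theorem B, in a chart centred at $0$ with a unitary trivialization of the bundle. Let $\rho$ be smooth, with $\rho(0)=0$ and $d\rho(0)\ne0$. If $m=2$, assume that the chart is isothermal and that $\rho$ is harmonic. For a function $\varphi$ and $\theta\in\mathbb R^m$, write $\varphi_\theta=\varphi+\theta\cdot x$.

**Proposition 2.1.** *There are $r>0$ and a smooth function $\varphi$ on $\overline B_r$, having the same sign as $\rho$, with the following property. For each sufficiently small $\theta_0>0$ there is a controlled $N$ such that, for all $\tau\ge\log N$ and all compactly supported $u\in W^{1,p_0}(B_r)$, some $|\theta|\le\theta_0$ satisfies*
$$\|e^{\tau\varphi_\theta}u\|_2\le N\|e^{\tau\varphi_\theta}(D+V)u\|_2 .\tag{5}$$
*Unless $m=q=2$, the choices of $r$, $\varphi$ and $\theta_0$ do not depend on $V$.*

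Assume $m\ge3$ until §2.4. Put
$$2^*=\frac{2m}{m-2},\qquad 2_*=\frac{2m}{m+2},\qquad P_\theta=e^{\tau\varphi_\theta}De^{-\tau\varphi_\theta}=D-\tau\nabla\varphi_\theta\cdot{}.$$

### 2.1 The $L^2$ Carleman estimate

The following estimate is classical (compare [BW]). We include a proof to show that it is uniform in $\theta$.

**Lemma 2.2.** *Let $\varphi=e^{\lambda\rho}-1$. For suitable $\lambda,r,\theta_0,\tau_0>0$, we have $|\nabla\varphi_\theta|\approx1$ on $B_{2r}$ and*
$$\tau^{1/2}\|v\|_2+\tau^{-1/2}\|\nabla v\|_2\lesssim\|P_\theta v\|_2$$
*for all $|\theta|\le\theta_0$, $\tau\ge\tau_0$ and compactly supported $v\in H^1(B_r)$.*

*Proof.* We may assume that $v$ is smooth. Write $\nabla\varphi_\theta=a\nu$ with $a>0$ and $|\nu|=1$, and complete $\nu$ to an orthonormal frame. Then
$$-\nu\cdot P_\theta=\nabla_\nu-\sum_{i\ge2}\nu\cdot e_i\cdot\nabla_{e_i}-\tau a .$$
Each $\nu\cdot e_i\cdot{}$ is skew-Hermitian. Hence, up to a term of order zero independent of $\tau$, this operator is $Z+A-\tau a$. Here $Z=\nabla_\nu+\frac12\operatorname{div}\nu$ is skew-symmetric, and $A$ is a symmetric first-order operator determined by $\nu$. We have
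$$\|(Z+A-\tau a)v\|_2^2\ge([A-\tau a,Z]v,v)=\tau\int\nu(a)|v|^2+([A,Z]v,v).$$
The commutator $[A,Z]$ has order one because $Z$ has scalar principal symbol. By ellipticity of $D$,
$$\|\nabla v\|_2\lesssim\|P_\theta v\|_2+(1+\tau\sup a)\|v\|_2.\tag{6}$$
It follows that
$$\tau\inf_{B_r}\nu(a)\,\|v\|_2^2\le C_0\Big(\|P_\theta v\|_2^2+\big(1+\tau\sup_{B_r}a\big)\|v\|_2^2\Big),$$
where $C_0$ depends only on the geometry and on a $C^2$ bound for $\nu$.

For $\theta=0$, the field $\nu$ is independent of $\lambda$, and $\nu(a)/a=\lambda|\nabla\rho|+O(1)$. Choose $\lambda$ large, then $r$ small, then $\theta_0$ small, so that $\inf\nu(a)\ge2C_0\sup a$. For large $\tau$ this gives the bound for $v$. Then (6) gives the bound for $\nabla v$. ∎

### 2.2 An estimate for concentrated sections

For $k\in\mathbb R^m$ with $|k|\approx\tau$, let $d_k(\xi)$ be the distance from $\xi$ to the sphere $\{\xi\perp k,\ |\xi|=|k|\}$. For $0<\mu\le\tau$ put
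$$b_\mu=\mu^{(m+2)/2}\tau^{(m-2)/2}.$$
If $\Pi$ is the Fourier projection onto a subset of $\{d_k\le\mu\}$, then
$$\|\Pi h\|_{2^*}\lesssim b_\mu^{1/m}\|\Pi h\|_2,\qquad \|\Pi h\|_2\lesssim b_\mu^{1/m}\|h\|_{2_*}.\tag{7}$$

This is a standard consequence of the Stein–Tomas theorem (compare [H]). For the unit sphere in $\mathbb R^{m-1}$, that theorem states that $\|\widehat{g\,d\sigma}\|_{2^*}\lesssim\|g\|_{L^2(d\sigma)}$. Take $k$ along the first axis. Scaling and Cauchy–Schwarz in the radial variable give
$$\|\Pi h(x_1,\cdot)\|_{2^*}\lesssim\mu^{1/2}\tau^{1/2-1/m}\|\Pi h(x_1,\cdot)\|_2;$$
when $\mu\ge|k|/2$, use Bernstein's inequality instead. Bernstein's inequality in $x_1$ contributes a further factor $\mu^{1/m}$. This proves the first bound in (7), and the second is its dual.

**Lemma 2.3.** *Let $v,\theta,\tau$ be as in Lemma 2.2, and put*
$$F=|P_\theta v|+\tau^{1/2}|v|+\tau^{-1/2}|\nabla v|.$$
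*Let $n\ge1$ and $t=n\tau^{-m}$. Suppose that $\|F\|_2\lesssim1$ and $\|F\|_{2_*}\lesssim t^{1/m}$. Then for every set $H$ with $|H|\le t$, every function $W\ge0$, and $s\in\{m,m+2\}$,*
$$\|Wv\|_{L^2(H)}\lesssim\Big(n\,\tau^{m-s}\int_HW^s\Big)^{1/s}.$$

*Proof.* **Freezing coefficients.** Take a partition of unity $\chi_Q$ subordinate to boundedly overlapping cubes $Q$ of side $\tau^{-1/2}$, with $|d\chi_Q|\lesssim\tau^{1/2}$. Put $v_Q=\chi_Qv$. Let $P_Q$ be obtained by freezing the principal coefficients of $D$, and the term $\tau\nabla\varphi_\theta\cdot{}$, at the centre of $Q$. Then
$$f_Q:=(P_Qv_Q,\ \tau^{1/2}v_Q)\qquad\text{satisfies}\qquad|f_Q|\lesssim F\,1_Q .$$

After a linear change of variables of bounded distortion, the symbol of $P_Q$ is Euclidean Clifford multiplication by $i\xi-k$, where $k=|k|e_1$ and $|k|\approx\tau$. Multiplying it by the unitary matrix $-e_1\cdot{}$ gives a normal matrix with eigenvalues $i\xi_1\pm|\xi'|-|k|$. Therefore
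$$\big(d_k(\xi)+\tau^{1/2}\big)\,|\widehat{v_Q}(\xi)|\lesssim|\widehat{f_Q}(\xi)|.$$

**Dyadic decomposition.** Let $\mu$ run through the numbers $2^j\tau^{1/2}\le\tau$, $j\ge0$. Let $\Pi_\mu^Q$ project onto $\{\mu/2<d_k\le\mu\}$, or onto $\{d_k\le\mu\}$ when $j=0$. Let $\Pi^Q_\infty$ project onto the remaining frequencies, where $d_k\gtrsim\tau+|\xi|$.

Put $v_\mu=\sum_Q1_Q\Pi^Q_\mu v_Q$, including $\mu=\infty$. These functions sum to $v$. By (7), Sobolev's inequality, bounded overlap, and the inclusions $\ell^{2_*}\subset\ell^2\subset\ell^{2^*}$,
$$\|v_\mu\|_2+b_\mu^{-1/m}\|v_\mu\|_{2^*}\lesssim\mu^{-1}\min\{1,(b_\mu t)^{1/m}\},\qquad \tau\|v_\infty\|_2+\|v_\infty\|_{2^*}\lesssim1 .$$

**Summation.** Let $1/\sigma=1/2-1/s$. Interpolation gives $\|v_\mu\|_\sigma\lesssim\mu^{-1}b_\mu^{1/s}$ and $\|v_\infty\|_\sigma\lesssim\tau^{m/s-1}$. Hölder's inequality on $H$ also gives
$$\|v_\mu\|_{L^\sigma(H)}\lesssim t^{1/m-1/s}\|v_\mu\|_{2^*}\lesssim\mu^{-1}t^{-1/s}(b_\mu t)^{2/m}.$$
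Set $\mu_0=\tau n^{-2/(m+2)}$ and $y=\mu/\mu_0$, so that $b_\mu t=y^{(m+2)/2}$. The two bounds become
$$\|v_\mu\|_{L^\sigma(H)}\lesssim t^{-1/s}\mu_0^{-1}\min\big\{y^{\frac{m+2}{2s}-1},\ y^{2/m}\big\}.$$
The first exponent is negative because $s\ge m\ge3$. Summing over dyadic $y$, we obtain
$$\|v\|_{L^\sigma(H)}\lesssim\tau^{m/s-1}\big(1+n^{\frac2{m+2}-\frac1s}\big)\lesssim\tau^{m/s-1}n^{1/s},$$
since $s\le m+2$. Hölder's inequality completes the proof. ∎

### 2.3 Selecting the weight

We use [W1, Lemma 1], which is restated as [CET, Lemma 2.1].

**Wolff's lemma.** *Let $\mathfrak m$ be a nonzero finite positive measure of compact support in $\mathbb R^m$, and put $d\mathfrak m_k=e^{k\cdot x}d\mathfrak m$. Let $\mathcal C\subset\mathbb R^m$ be a closed ball. There are $k_j\in\mathcal C$ and pairwise disjoint convex sets $H_j$ such that*
$$\mathfrak m_{k_j}\big(\mathbb R^m\setminus(1+T)H_j\big)\le\tfrac12e^{-T/C}\,\mathfrak m_{k_j}(\mathbb R^m)\quad(T\ge0),\qquad\sum_j|H_j|^{-1}\ge C^{-1}|\mathcal C|.$$
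*Dilations are about the barycentre, and $C$ depends only on $m$.*

**Lemma 2.4.** *There are $c_0,\varepsilon_0>0$, depending only on the data of Lemma 2.2, with the following property. Suppose that $\tau\ge\tau_0$ and that $0\le W\in L^m(B_r)$ satisfies*
$$\int_{\{W>c_0\sqrt\tau\}}W^m\min\{1,W^2/\tau^2\}\le\varepsilon_0.\tag{8}$$
*Then for each compactly supported $u\in H^1(B_r)$ there is $|\theta|\le\theta_0$ with*
$$\|e^{\tau\varphi_\theta}Wu\|_2\le\tfrac12\|e^{\tau\varphi_\theta}Du\|_2 .$$

*Proof.* Suppose that the conclusion fails for every $\theta$. Put $h=|Du|+\tau^{1/2}|u|+\tau^{-1/2}|\nabla u|$. For $v=e^{\tau\varphi_\theta}u$, the function $F$ of Lemma 2.3 is pointwise comparable to $e^{\tau\varphi_\theta}h$. Lemma 2.2 therefore gives
$$\|e^{\tau\varphi_\theta}h\|_2\le C_1\|e^{\tau\varphi_\theta}Wu\|_2\qquad\text{for all }|\theta|\le\theta_0.\tag{9}$$
Apply Wolff's lemma with
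$$d\mathfrak m=e^{2\tau\varphi}\Big(W^2|u|^2+\frac{h^2}{3C_1^2}\Big)d\mathrm{vol},\qquad\mathcal C=\{|k|\le2\tau\theta_0\}.$$

Fix $j$ and take $\theta=k_j/(2\tau)$. Multiply $u$ by a constant so that $\mathfrak m_{k_j}$ has mass one. By (9), the term containing $h$ contributes at most $1/4$ of this mass. Since $H_j$ carries at least half of it,
$$\|Wv\|_{L^2(H_j)}\ge\tfrac12,\qquad\|F\|_2\lesssim1.$$
Hölder's inequality on $H_j$ and on the shells $(l+1)H_j\setminus lH_j$ gives
$$\|F\|_{2_*}\lesssim\sum_{l\ge0}(l+1)e^{-cl}|H_j|^{1/m}\lesssim|H_j|^{1/m}.$$
So Lemma 2.3 applies with $n=\max\{1,\tau^m|H_j|\}$.

The set $\{W\le c_0\sqrt\tau\}$ contributes at most $c_0\|F\|_2\le1/4$ to $\|Wv\|_{L^2(H_j)}$, provided $c_0$ is small. Use Lemma 2.3 with $s=m+2$ on $\{c_0\sqrt\tau<W\le\tau\}$, and with $s=m$ on $\{W>\tau\}$. If $I_j$ denotes the integral in (8) restricted to $H_j$, we obtain
$$1\lesssim(nI_j)^{1/(m+2)}+(nI_j)^{1/m}.$$
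Hence $I_j\gtrsim\min\{1,\tau^{-m}|H_j|^{-1}\}$. By Wolff's lemma, $\sum_jI_j\gtrsim\min\{1,\theta_0^m\}$. The sets $H_j$ are disjoint, so this contradicts (8) if $\varepsilon_0$ is small. ∎

*Proof of Proposition 2.1 for $m\ge3$.* Take $W=|V|$, and let $I(\tau)$ be the integral in (8).

- If $q=m$, then $I(\tau)\to0$ by dominated convergence.
- If $m<q\le m+2$, then $I(\tau)\le\tau^{m-q}\|V\|_q^q$.
- If $m+2\le q<\infty$, then $I(\tau)\le\tau^{-2}(c_0\sqrt\tau)^{m+2-q}\|V\|_q^q\lesssim\tau^{-(q-m+2)/2}\|V\|_q^q$.
- If $q=\infty$, then $I(\tau)=0$ once $c_0\sqrt\tau\ge\|V\|_\infty$.

In each case (8) holds for $\tau\ge\log N$ with $N$ controlled. For the $\theta$ supplied by Lemma 2.4,
$$\|e^{\tau\varphi_\theta}Du\|_2\le2\|e^{\tau\varphi_\theta}(D+V)u\|_2.$$
Lemma 2.2 now gives (5). ∎

### 2.4 Dimension two

Here Carleman's classical method suffices. Take $\varphi=\rho=\operatorname{Re}h$ with $h$ holomorphic on $B_r$, and take $\theta=0$.

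On the two eigenbundles of $ie_1\cdot e_2\cdot{}$, the principal part of $-e_1\cdot D$ is a positive multiple of $\partial_1\pm i\partial_2$. Conjugate the components of $u$ in the summand carrying $\partial_1-i\partial_2$, and then multiply all components by $e^{\tau h}$. This gives a compactly supported vector function $U$ with $|U|=e^{\tau\varphi}|u|$ and
$$|\bar\partial U|\le W|U|+F,\qquad W=C(1+|V|)\ge1,\qquad F=Ce^{\tau\varphi}|(D+V)u|.$$

If $q=2$, the Hardy–Littlewood–Sobolev inequality gives
$$\|U\|_4\lesssim\|W\|_{L^2(B_r)}\|U\|_4+\|F\|_{4/3}.$$
For small $r$ the first term is absorbed, and (5) follows.

If $q>2$, let $\eta$ be the logarithmic potential with $\Delta\eta=8W^21_{B_r}$. Hölder's inequality gives $\sup_{B_r}|\eta|\lesssim\|W\|_q^2$. Integration by parts gives Carleman's inequality
$$\tfrac12\int\Delta\eta\,e^{2\eta}|U|^2\le\int e^{2\eta}|\bar\partial U|^2,$$
first for smooth $\eta$ and $U$, and then by approximation. Hence $\|e^\eta WU\|_2\le\|e^\eta F\|_2$. This proves (5) with $N=\exp(C(1+\|V\|_q)^2)$. ∎

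## 3. Proof of Theorem B

Call a set *good* if the conclusion of Theorem B holds with that set in place of $K$. For $q>m$ we require this for all $V$ with uniform $\alpha$ and $C$. For $q=m$ we fix $V$.

Finite unions of good sets are good. Let $\Omega$ be the union of all good open sets. Then $\omega\subset\Omega$, and every compact subset of $\Omega$ is good. It suffices to prove that $\Omega=X$.

Suppose not. By connectedness $\Omega$ has a boundary point. Work in a chart around it, isothermal if $m=2$. Take a maximal open ball in $\Omega$ about a nearby point, and then a smaller internally tangent ball. This gives a closed ball $\overline B(x_1,R)$ that lies in $\Omega$ except for one boundary point, which is not in $\Omega$. Make that point the origin.

Apply Proposition 2.1 with $\rho=\log(R/|x-x_1|)$. Then $\{\varphi\ge0\}\subset\Omega\cup\{0\}$. Let $\chi\in C_c^\infty(B_r)$ equal one near $0$. On the compact set $\operatorname{supp}d\chi\setminus\Omega$ we have $\varphi<-3\delta$ for some $\delta>0$. Therefore
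$$K'=\operatorname{supp}d\chi\cap\{\varphi\ge-3\delta\}$$
is a compact subset of $\Omega$. It is good, say with exponent $\alpha$.

Choose $\theta_0$ small with $\theta_0r\le\delta$. Choose a ball $B'$ about $0$ on which $\chi=1$ and $\varphi_\theta\ge-\delta$ for all $|\theta|\le\theta_0$. On $\operatorname{supp}d\chi\setminus K'$ we have $\varphi_\theta\le-2\delta$. Applying (5) to $\chi\psi$ gives, for $\tau\ge\log N$,
$$\|\psi\|_{L^2(B')}\le N\big(e^{C\tau}\varepsilon^\alpha+e^{-\delta\tau}\big).$$
Take $\tau=\log N+\frac\alpha{C+\delta}\log\frac1\varepsilon$. This shows that $B'$ is good, contradicting $0\notin\Omega$. ∎

## 4. Proofs of Theorem A and Corollary D

**Step 1: two inequalities.** Attach an open outer collar to $M$ and extend the metric. Extend $E$, its Clifford multiplication and a metric connection, using the identifications given by normal parallel transport. Extend $V$ by zero. Theorem B, with $\omega$ the outer collar and $K=M$, gives
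$$\|\psi\|_2\le N\|(D+V)\psi\|_2\qquad\text{for }\psi\in W_0^{1,p_0}(M).\tag{10}$$

Since $G^*D=-DG$, Green's formula gives
$$2\operatorname{Re}\int_M\langle D\psi,G\psi\rangle=-\int_{\partial M}\langle\psi,\mathbf n\cdot G\psi\rangle .$$
This extends to $W^{1,p_0}$ by density. When $p_0=4/3$ and $m=2$, the sections lie in $L^4$ and their traces lie in $L^2$.

If $\mathcal B\psi=0$, then $\mathbf n\cdot G\psi=\mp\psi$. Compatibility of $V$ then yields
$$\|\psi\|_{L^2(\partial M)}^2\le2\|(D+V)\psi\|_2\|\psi\|_2 .\tag{11}$$
By (10) and (11), the homogeneous problem has no nonzero solution in $W^{1,p_0}$.

**Step 2: existence and uniqueness.** Consider
$$\mathcal T_V=(D+V,\mathcal B):W^{1,p}\to L^p\times\mathcal BW^{1-1/p,p}.$$
The smooth operator $\mathcal T_0$ is an isomorphism for all $1<p<\infty$. This is [CJSZ, Theorem 1.1] with $\Gamma=0$. It also follows from ellipticity and Step 1, since the adjoint boundary operator is $\mathcal B$ or $1-\mathcal B$.

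For admissible $p$, multiplication by $V$ maps $W^{1,p}$ to $L^p$ with norm $\lesssim\|V\|_q$. It is compact, by Rellich's theorem and approximation of $V$ by bounded potentials. So $\mathcal T_V$ is Fredholm of index zero.

For $p\ge p_0$ it is injective by Step 1, and hence bijective. For $p<p_0$ its closed range contains the dense space of data with exponent $p_0$. It is therefore surjective, and again bijective. This proves (3).

**Step 3: the bound (4) for $p>2$ and $g=0$.** Let $q>m$, and put $I=\|\psi\|_{W^{1,p}}$ and $Y=\|f\|_p$. Let $1/s=1/p-1/q$, so that $1/s>1/p-1/m$. Invertibility of $\mathcal T_0$ and the Gagliardo–Nirenberg inequality give, for some $\vartheta<1$,
$$I\lesssim Y+\|V\|_q\|\psi\|_s\lesssim Y+\|V\|_q\,I^\vartheta\|\psi\|_2^{1-\vartheta}.$$
Thus $I\le N(Y+\|\psi\|_2)$.

Let $M_\delta$ be the inner collar of small width $\delta$. Apply (10) to $\min\{1,\operatorname{dist}(\cdot,\partial M)/\delta\}\,\psi$. This gives
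$$\|\psi\|_2\le N\big(Y+\delta^{-1}\|\psi\|_{L^2(M_\delta)}\big).$$
Integration along normal geodesics, (11) and Hölder's inequality give
$$\|\psi\|_{L^2(M_\delta)}\lesssim\delta^{1/2}\|\psi\|_{L^2(\partial M)}+\delta\|\nabla\psi\|_{L^2(M_\delta)}\lesssim(\delta IY)^{1/2}+\delta^{3/2-1/p}I .$$
Combining these estimates,
$$I\le N\big(Y+(IY/\delta)^{1/2}+\delta^{1/2-1/p}I\big).$$
Choose $\delta$ with $N\delta^{1/2-1/p}\le1/2$ and $1/\delta$ controlled. Young's inequality then gives $I\le NY$.

**Step 4: the remaining cases.** Let $R_V$ be the solution operator for $g=0$, and let $p\le2$. Choose exponents $p=s_0<\dots<s_l$ with $2<s_l<q$ and $1/s_j-1/s_{j+1}<1/m-1/q$. By the Sobolev and Hölder inequalities, $VR_0$ maps $L^{s_j}$ to $L^{s_{j+1}}$ with norm $\lesssim\|V\|_q$. The identity
$$R_V=\sum_{j<l}R_0(-VR_0)^j+R_V(-VR_0)^l$$
and Step 3 for $s_l$ give (4) for $p$.

Finally, subtracting a $W^{1,p}$ extension of $g$ reduces general boundary data to $g=0$. This costs a factor $C(1+\|V\|_q)$. ∎

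*Proof of Corollary D.* Embed $\mathcal N$ isometrically in $\mathbb R^L$. Let $\pi(x)$ be the orthogonal projection onto $T_{\Phi(x)}\mathcal N$, and put $\Gamma=[\pi,d\pi]$. This defines a Dirac connection on $\Sigma M\otimes\mathbb R^L$ with $|\Gamma|\lesssim|d\Phi|$. On tangential sections, $d+\Gamma=\pi d$ is the pullback connection.

From $\pi^2=\pi$ we get $d\pi+[\Gamma,\pi]=0$. Thus $\pi$ commutes with the Dirac operator, and it also commutes with $\mathcal B$. It preserves $W^{1,p}$ because $\pi\in W^{1,q}\cap L^\infty$ and $p$ is admissible. For tangential data, uniqueness in Theorem A therefore forces $\pi\psi=\psi$. ∎

## 5. Sharpness

### 5.1 From differential inequalities to connections

Let $E=\mathrm{Cl}_m\otimes\mathbb C^L$ be the trivial bundle, with left Clifford multiplication. Let $G$ be the parity operator, or $G=i$. For a smooth function $U$ with values in $\mathbb R^L$, put
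$$\psi=\sum_je_j\otimes\partial_jU.$$
Then $|\psi|=|\nabla U|$ and $D\psi=-\Delta U$.

**Lemma 5.1.** *On $\{\nabla U\ne0\}$ there is a smooth Dirac connection form $\Gamma$ such that*
$$D\psi+\sum_ie_i\cdot\Gamma(e_i)\psi=0,\qquad|\Gamma|\lesssim|\Delta U|/|\nabla U|.$$

*Proof.* The requirements on $\Gamma$ are pointwise and convex. By a partition of unity it suffices to work locally.

Write $f=\Delta U$ and $\psi=(\psi_1,\dots,\psi_L)$, where each $\psi_a$ is a vector. After relabelling, $\lambda=|\psi_1|\gtrsim|\psi|$. Choose a smooth orthonormal frame with $\psi_1=\lambda e_1$.

Define $S\in\mathfrak{so}(L)$ by $S_{a1}=-S_{1a}=-f_a/\lambda$ for $a\ge2$, with all other entries zero. Then $e_1(S\psi)_a=f_a$ for $a\ge2$. In the first component,
$$f_1-e_1(S\psi)_1=s+\mathsf b,$$
where $s$ is a real scalar, $\mathsf b$ is a real bivector, and $|s|+|\mathsf b|\lesssim|f|$.

For a bivector $z$, let $R_z$ multiply the first component by $z$ on the right and annihilate the other components. Both $S$ and $R_z$ are skew-Hermitian and commute with left multiplication and with $G$. Set
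$$\Gamma(e_1)=S-\lambda^{-1}R_{\mathsf b},\qquad\Gamma(e_2)=s\lambda^{-1}R_{e_1e_2},\qquad\Gamma(e_i)=0\quad(i\ge3).$$
The two right multiplications contribute $\mathsf b$ and $s$ to the first component. Hence $\sum e_i\cdot\Gamma(e_i)\psi=f$. ∎

We fix $L\ge m$ large enough for Proposition 5.2 below, and add zero components to $U$ when needed.

*Proof of Theorem C(b).* Let $U=x(1+|x|^2)^{-m/2}$. Then
$$\Delta U=-m(m+2)(1+|x|^2)^{-2}U,\qquad|\nabla U|\ge(1+|x|^2)^{-m/2}.$$
So $|\Delta U|/|\nabla U|\in L^m(\mathbb R^m)$. Apply Lemma 5.1 to $R^{-1}U(Rx)$ on the unit ball. The connections stay bounded in $L^m$ as $R\to\infty$. However, $\|\psi\|_p\gtrsim R^{-m/p}$, while $\|\psi\|_{C^1(\partial M)}\lesssim R^{-m}$. ∎

*Proof of Theorem C(c).* Koch and Tataru [KT2] construct, for $m\ge2$ and $q<m$, a nonzero $u\in C_c^\infty(\mathbb R^m)$ with $\Delta u=W\cdot\nabla u$ and $W\in L^q$. Rescale its support into the open unit ball and apply Lemma 5.1. Set $\Gamma=0$ on $\{\nabla u=0\}$, where $\Delta u=0$ almost everywhere. ∎

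### 5.2 The main construction

**Proposition 5.2.** *There are $L$ and $\Lambda$, depending only on $m$, with the following property. For large $R$, put $\ell=\Lambda\log R$. There is a smooth $U:\overline B_R\to\mathbb R^L$ with $\nabla U\neq0$ such that*
$$\log|\nabla U|=-\ell|x|^4+O(\ell R^2),\qquad\log|\nabla^2U|\le-\ell|x|^4+O(\ell R^2),\tag{12}$$
*and $W=|\Delta U|/|\nabla U|$ satisfies*
$$\|W\|_{L^q(B_R)}\lesssim\ell R^{1-(m-4)/q}\qquad(m\le q\le\infty).\tag{13}$$

We patch together explicit approximate solutions, cutting each one off where another dominates it. In a cell of unit size at distance $n$ from the origin, the main error is confined to the $O(n^{-2})$-neighbourhood of a single two-plane.

*Proof.* A *piece* $b$ consists of a compact domain $Z_b$, a complex phase $\Phi_b$ and an amplitude $A_b$. It defines the function $u_b=A_be^{\ell\Phi_b}$.

Put $w=-|x|^4$ and $\beta=4\sqrt m$. Fix $T>0$ with $T^2\ge24\beta T+4$, and then fix a large $n_0=n_0(m)$.

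**Step 1: the pieces.** Let $a\in\mathbb Z^m$ with $n=|a|\ge n_0$. Use orthonormal coordinates $y$ centred at $a$, with first axis $a/n$. The *cell* of $a$ is $\{|y|\le\beta\}$. On it define $t$, $\vartheta$ and $r$ by
$$y_1+\tfrac n6+iy_2=\big(t+\tfrac n6\big)e^{i\vartheta},\qquad|\vartheta|<\tfrac\pi2,\qquad r=|(y_3,\dots,y_m)|.$$
When $m=2$, set $r=0$. Note that $t=y_1+3y_2^2/n+O(n^{-2})$. Put
$$g(t)=-n^4-4n^3t-12n^2t^2.$$

- *Sheet pieces.* For $j\in\mathbb Z$, let $t_j=j/n$ and $Q_j=n^2(t-t_j)^2+n^4r^2$. The domain is the part of the cell where $Q_j\le T^2$; empty domains are discarded. The amplitude is $1$, and
$$\Phi=g(t)+3-Q_j+i\big(t_j+\tfrac n6\big)g'(t_j)\,\vartheta.$$
- *The bulk piece*, present only if $m\ge3$. The domain is the part of the cell where $r\ge n^{-2}$. The amplitude is $r^{-(m-3)/2}$, and
$$\Phi=g(t+ir)+24i\beta n^2(t+ir),\qquad\operatorname{Re}\Phi=g(t)-12n^2r(2\beta-r).$$

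These pieces cover the cell.

We add one *central piece*, with domain $\{|x|\le n_0+2\sqrt m\}$, amplitude $1$ and phase $w-\eta+ix_1$. Here $\eta$ is a smooth real function that vanishes for $|x|\le n_0+\sqrt m$ and equals a large constant on the boundary of the domain.

Colour each noncentral piece by its type, by the residue of $a$ modulo an integer greater than $2\beta$, and by the residue of $j$ modulo an integer greater than $2T$. Give the central piece its own colour. This uses $L_0=L_0(m)$ colours, and distinct pieces of the same colour have disjoint domains.

**Step 2: domination.** Let $w_*(x)=\max\{\operatorname{Re}\Phi_b(x):x\in Z_b\}$. We claim that
$$w_*=w+O(1+|x|^2),\qquad\operatorname{Re}\Phi_b\le w_*-1\ \text{ on }\partial Z_b.\tag{14}$$

Every piece in the cell of $a$ has $\operatorname{Re}\Phi_b=g(t)-12n^2r(2\beta-r)+O(1)$ on its domain. Also
$$g(t)=-n^4-4n^3y_1-12n^2(y_1^2+y_2^2)+O(n),$$
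$$w=-n^4-4n^3y_1-n^2(4y_1^2+2|y|^2)+O(n).$$
Since $r^2\le r(2\beta-r)\le2\beta|y|$, it follows that
$$-12n^2(|y|^2+2\beta|y|)-O(n)\le\operatorname{Re}\Phi_b-w\le-6n^2|y|^2+O(n).\tag{15}$$
This proves the first part of (14). For the second part there are four kinds of boundary point.

1. *Points with $|y|=\beta$.* Here (15) gives $\operatorname{Re}\Phi_b\le w-96mn^2+O(n)$. Let $a'$ be a nearest lattice point, which lies within distance $\sqrt m/2$. If $|a'|\ge n_0$, then (15) for $a'$ gives $w_*\ge w-51mn^2-O(n)$. Otherwise the central piece gives $w_*\ge w$. Both bounds suffice for large $n_0$.

2. *Points of the bulk piece with $r=n^{-2}$.* Wherever $r\le n^{-2}$, some $j$ has $Q_j\le5/4$, so $w_*\ge g(t)+1$. The bulk piece has $\operatorname{Re}\Phi\le g(t)$.

3. *Points of a sheet piece with $Q_j=T^2$.* Here $\operatorname{Re}\Phi\le g(t)-24\beta T-1$. If $r\le n^{-2}$, use $w_*\ge g(t)+1$. Otherwise $n^{-2}<r\le Tn^{-2}$, and the bulk piece gives $w_*\ge g(t)-24\beta T$.

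4. *The boundary of the central piece.* It is covered by cells, so it suffices to choose $\eta$ large there.

This proves (14).

**Step 3: the error of each piece.** Put $W_b=|\Delta u_b|/|\nabla u_b|$.

On a sheet piece we have $|g'(t_j)|\approx n^3$, and
$$\partial_t\Phi=g'(t_j)+O(n),\qquad\frac{\partial_\vartheta\Phi}{t+n/6}=ig'(t_j)+O(n),\qquad\partial_r\Phi=O(n^2).$$
Hence $|\nabla\Phi|\approx n^3$, while the bilinear square $\nabla\Phi\cdot\nabla\Phi$ and $\Delta\Phi$ are both $O(n^4)$. Thus $W_b\lesssim\ell n$. The union of the sheet domains in one cell has volume $O(n^{-2(m-2)})$.

On the bulk piece, $h=e^{\ell\Phi}$ is holomorphic in $t+ir$, so $h_{tt}+h_{rr}=0$. Therefore
$$\Delta u_b=r^{-(m-3)/2}\Big(\frac{h_t}{t+n/6}-\frac{(m-3)(m-5)}{4r^2}\,h\Big).$$
Since $|h_t|\approx\ell n^3|h|$, we get $W_b\lesssim n^{-1}+n^{-3}r^{-2}$.

Let $W^a$ be the pointwise maximum of $W_b$ over the pieces of the cell of $a$. For $m\ge3$ and $m\le q<\infty$,
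$$\int_{n^{-2}}^\beta\big(n^{-1}+n^{-3}r^{-2}\big)^qr^{m-3}\,dr\lesssim n^{q-2(m-2)}.$$
Together with the sheet estimate, this gives, for all $m\ge2$,
$$\int(W^a)^q\lesssim\ell^qn^{q-2(m-2)},\qquad\sup W^a\lesssim\ell n.\tag{16}$$
On the central piece $|\nabla\Phi|\ge1$, so $W_b\lesssim\ell$.

**Step 4: patching.** On $B_{2R}$ all phases have gradient $O(R^3)$. By (14), near any point the maximum defining $w_*$ involves only pieces containing that point in their interior. Hence $w_*$ is $O(R^3)$-Lipschitz on $B_{2R}$. For large $R$ and $x\in Z_b\cap\overline B_R$, it follows that
$$\operatorname{dist}(x,\partial Z_b)\le R^{-4}\quad\Longrightarrow\quad\operatorname{Re}\Phi_b(x)\le w_*(x)-\tfrac12.\tag{17}$$

Choose $\chi_b\in C_c^\infty(\operatorname{int}Z_b)$ equal to one at points of $Z_b$ whose distance to $\partial Z_b$ is at least $R^{-4}/2$, and with $|\nabla^k\chi_b|\lesssim R^{4k}$ for $k\le2$. With $c(b)$ the colour of $b$, define
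$$U=\sum_b\chi_bu_b\,\mathbf e_{c(b)}\ \in\ \mathbb C^{L_0}=\mathbb R^{2L_0}.$$
At each point, each coordinate of $U$ comes from at most one piece.

The explicit formulas give, on $Z_b\cap\overline B_R$,
$$|\nabla u_b|\gtrsim e^{\ell\operatorname{Re}\Phi_b},\qquad\sum_{k\le2}|\nabla^k(\chi_bu_b)|\le\ell^2R^{C_2}e^{\ell\operatorname{Re}\Phi_b},$$
where $C_2$ depends only on $m$. By (17), a piece attaining $w_*(x)$ has $\chi_b=1$ near $x$. Therefore $|\nabla U|\gtrsim e^{\ell w_*}$. Together with the upper bound and (14), this proves (12).

Take $\Lambda=2C_2+4$. The pieces satisfying the hypothesis of (17) at $x$ contribute $O(\ell^2R^{-2}e^{\ell w_*})$ to $\Delta U(x)$. Every other piece containing $x$ has $\chi_b=1$ near $x$, and so $|\nabla u_b|\le|\nabla U|$ there. Hence
$$W(x)\lesssim R^{-1}+\max_{b:\,x\in Z_b}W_b(x).$$
Summing (16) over $|a|\le R+\beta$ gives
$$\int_{B_R}W^q\lesssim R^{m-q}+\ell^qR^{q-m+4},\qquad\sup_{B_R}W\lesssim\ell R.$$
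This proves (13). ∎

*Proof of Theorem C(a).* Apply Lemma 5.1 to $U(Rx)$ on the unit ball. By (13), the resulting smooth connection satisfies
$$\|\Gamma\|_q\lesssim R^{1-m/q}\,\ell R^{1-(m-4)/q}=\ell R^{4/\gamma_*}.$$
The corresponding section $\psi$ solves (1) with $f=0$ and $g=\mathcal B\psi$. By (12),
$$\|\psi\|_{L^p(B_{1/2})}\ge e^{-\ell R^4/16-C\ell R^2},\qquad\|\mathcal B\psi\|_{W^{1-1/p,p}}\lesssim\|\psi\|_{C^1(\partial M)}\le e^{-\ell R^4+C\ell R^2}.$$
So the constant in (3) is at least $e^{\ell R^4/2}$ for large $R$.

Given a large $\kappa$, choose $R$ with $C\ell R^{4/\gamma_*}=\kappa$. Then $\ell\approx\log\kappa$ and $\ell R^4\approx\kappa^{\gamma_*}(\log\kappa)^{1-\gamma_*}$. ∎

Finally, take $X=B_1$, $K=\overline B_{1/2}$ and $\omega=\{3/4<|x|<1\}$ in Theorem B. By (12), the same sections force $N\ge e^{c\alpha\ell R^4}$ for each fixed $\alpha>0$ and large $R$. Thus no exponent below $\gamma_*$ is possible in Theorem B either.

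## References

[BW] B. Booß-Bavnbek, K. Wojciechowski, *Elliptic Boundary Problems for Dirac Operators*, Birkhäuser, 1993.

[CET] P. Caro, S. Ervedoza, L. Thabouti, Quantitative unique continuation for non-regular perturbations of the Laplacian, arXiv:2411.19021.

[CJSZ] Q. Chen, J. Jost, L. Sun, M. Zhu, Estimates for solutions of Dirac equations and an application to a geometric elliptic-parabolic problem, arXiv:1707.03151.

[DFR] U. Das, L. Fanelli, L. Roncal, Quantitative Landis-type result for Dirac operators, arXiv:2602.16049.

[H] B. Haberman, Uniqueness in Calderón's problem for conductivities with unbounded gradient, *Comm. Math. Phys.* 340 (2015).

[J] D. Jerison, Carleman inequalities for the Dirac and Laplace operators and unique continuation, *Adv. Math.* 62 (1986).

[KT1] H. Koch, D. Tataru, Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients, *Comm. Pure Appl. Math.* 54 (2001).

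[KT2] H. Koch, D. Tataru, Sharp counterexamples in unique continuation for second order elliptic equations, *J. Reine Angew. Math.* 542 (2002).

[LT] K. Le Balc'h, L. Thabouti, Elliptic $L^p$ Carleman estimates near the boundary, quantitative unique continuation, and applications to controllability and stabilization, arXiv:2611.11410.

[Me] V. Z. Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, *Mat. Sb.* 182 (1991).

[MV] E. Malinnikova, S. Vessella, Quantitative uniqueness for elliptic equations with singular lower order terms, arXiv:1002.0994.

[MZ] E. Malinnikova, J. Zhu, Doubling inequalities and propagation of smallness for Schrödinger equations with singular potentials, arXiv:2609.12192.

[W1] T. Wolff, A property of measures in $\mathbb R^N$ and an application to unique continuation, *Geom. Funct. Anal.* 2 (1992).

[W2] T. Wolff, A counterexample in a unique continuation problem, *Comm. Anal. Geom.* 2 (1994).
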